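\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\tW}{\widetilde{W}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sign}{Sign}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}

\title{Classification of torus bundles and their sums up to homology cobordism}
\author{Claude}
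\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify orientable torus bundles over the circle, and their connected sums, up to homology cobordism with coefficients in any subring of $\QQ$. The answer is the same in the smooth and topological categories. In particular, the torus bundles that bound topological rational homology circles are those on Simone's smooth list, and two torus bundles outside this list are rational homology cobordant only if they are diffeomorphic. As an application, 3-braids whose closures are concordant in the solid torus are conjugate.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

In \cite{simone}, Simone proved that the only $T^2$-bundles over $S^1$ that bound smooth rational homology circles are the two families he had studied in \cite{simone3}. Bounding a rational homology circle is the same as being rational homology cobordant to $S^1\times S^2$, so his theorem describes the torus bundles in one cobordism class. Its proof uses Donaldson's theorem and does not apply to topological 4-manifolds. The purpose of this article is to describe all of the classes, in both categories, for all subrings of $\QQ$, and for connected sums as well as single bundles.

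Manifolds are oriented and, apart from infinite covers, compact. The symbol $\cong$ between manifolds means orientation-preserving diffeomorphism. For $A\in SL(2,\ZZ)$, let $\TT_A=T^2\times[0,1]/(y,1)\sim(Ay,0)$. This bundle is \textit{elliptic}, \textit{parabolic} or \textit{hyperbolic} according as $|\tr A|$ is less than, equal to or greater than 2, and \textit{positive} or \textit{negative} according to the sign of $\tr A$.

Let $R$ be a subring of $\QQ$. An \textit{$R$-homology circle} is a 4-manifold with the $R$-homology of $S^1$. An \textit{$R$-homology cobordism} from $Y$ to $Y'$ is a 4-manifold $W$ with $\partial W=\overline{Y}\sqcup Y'$ and $H_*(W,Y;R)=H_*(W,Y';R)=0$.

\begin{definition}
If $2\in R^\times$, let $\BB_R$ be the set of torus bundles $\TT_A$ such that
\begin{itemize}
\item $\tr A=-2$, or
\item $A=B^2$ for some $B\in GL(2,\ZZ)$ with $\det B=-1$ and $\tr B\in R^\times$.
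\end{itemize}
If $2\notin R^\times$, let $\BB_R$ be empty.
\end{definition}

\begin{thm}\label{circlethm}
For a torus bundle $M$ and a subring $R\subset\QQ$, the following are equivalent:
\begin{enumerate}
\item $M$ bounds a topological $R$-homology circle;
\item $M$ bounds a smooth $R$-homology circle;
\item $M\in\BB_R$.
\end{enumerate}
\end{thm}

The equivalence of (2) and (3) for $R=\QQ$ is Theorem 1.1 of \cite{simone}; see Remark \ref{listremark}. Our proof does not use that theorem. Theorem \ref{circlethm} is a special case of our main result, which says that it accounts for every homology cobordism relation among sums of torus bundles.

\begin{thm}\label{mainthm}
Let $R\subset\QQ$ be a subring. Let $Y=M_1\#\cdots\#M_n$ and $Y'=M'_1\#\cdots\#M'_{n'}$, where each summand is a torus bundle or $S^1\times S^2$. The following are equivalent:
\begin{enumerate}
\item $Y$ and $Y'$ are topologically $R$-homology cobordant;
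\item $Y$ and $Y'$ are smoothly $R$-homology cobordant;
\item $n=n'$ and, after reordering, for each $i$ either $M_i\cong M_i'$ or both $M_i$ and $M_i'$ belong to $\BB_R\cup\{S^1\times S^2\}$.
\end{enumerate}
\end{thm}

\begin{cor}
In either category, two torus bundles are rational homology cobordant if and only if they are orientation-preserving diffeomorphic or both lie in $\BB_\QQ$. They are integral homology cobordant if and only if they are orientation-preserving diffeomorphic.
\end{cor}

\begin{remark}\label{listremark}
In \cite{simone}, the hyperbolic members of $\BB_\QQ$ are described by the strings
$$(3+x_1,2^{[x_2]},\ldots,3+x_{2m+1},2^{[x_1]},3+x_2,\ldots,3+x_{2m},2^{[x_{2m+1}]}).$$
Up to conjugation and inversion, the corresponding $B$ is the product of the matrices $\left[\begin{smallmatrix}x_i+1&1\\1&0\end{smallmatrix}\right]$ for $1\le i\le 2m+1$.

There is also a homological description: a positive hyperbolic bundle lies in $\BB_\QQ$ exactly when the torsion subgroup $\operatorname{coker}(A-I)$ of its first homology is $(\ZZ/b)^2$ for some $b\geq 1$. Indeed, if $A=B^2$ and $\det B=-1$, then $A-I=(\tr B)B$. Conversely, if the torsion is $(\ZZ/b)^2$, then $\tr A=b^2+2$, and $B=(A-I)/b$ is integral with determinant $-1$ and trace $b$, so $B^2=A$. For example, $\left[\begin{smallmatrix}5&2\\2&1\end{smallmatrix}\right]$ and $\left[\begin{smallmatrix}5&4\\1&1\end{smallmatrix}\right]$ are conjugate over $\QQ$ and both give torsion of order 4, but only the first bundle bounds a topological rational homology circle.
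\end{remark}

Elliptic and parabolic summands can be detected with classical signature invariants. The real work concerns hyperbolic summands, for which we study 4-manifolds with several boundary components.

Let $W$ be a connected topological 4-manifold whose boundary is a nonempty union of torus bundles. Let $\phi\in H^1(W;\ZZ)$ be primitive and nonzero on each boundary component $M$, and write $c(M)\ge1$ for the divisibility of $\phi|_M$. Let $\tW$ be the infinite cyclic cover given by $\phi$, with deck transformation $t$. Every primitive class on a torus bundle is the class of a fibration with torus fiber. Hence the preimage of $M$ consists of $c(M)$ copies of $T^2\times\RR$, which $t$ permutes cyclically.

\begin{thm}\label{pairthm}
Suppose that $H_2(W;\QQ(t))=0$, with coefficients twisted by $\phi$. Then there is an involution $M\mapsto M^*$ on the set of hyperbolic components of $\partial W$ with the following properties.
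\begin{enumerate}
\item If $M^*\neq M$, then there is an orientation-reversing diffeomorphism $M\to M^*$ that preserves $\phi$. In particular, $c(M)=c(M^*)$.
\item If $M^*=M$, then $c(M)=2k$ is even. Moreover, let $\Gamma\cong\ZZ^2$ be the first homology of a component of $\partial\tW$ over $M$, and let $\iota:\Gamma\to H_1(\tW;\QQ)$ be induced by inclusion. Then there is $B\in GL(\Gamma)$ with $\det B=-1$, $B^2=t^{2k}|_\Gamma$, and $\iota B=t^k\iota$.
\end{enumerate}
\end{thm}

To prove this, we map $H_1(\tW;\QQ)$ to a real quadratic field $K$, so that the fibers of the boundary components give lattices in $K$. Reducing modulo a prime $p$ gives finite covers of $W$, on which an element $x\in K$ acts as a deck transformation. The $G$-signature theorem then shows that a certain cotangent sum is $O(p)$. On the other hand, along a sequence of primes supplied by Chebotarev's theorem, this sum divided by $p^2$ converges to a weighted count of the lattices that contain $x$. The count must vanish for every $x$, and this forces the lattices to cancel in pairs.

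Several of the ingredients are classical. The use of equivariant signatures to prove rigidity goes back to the work of Atiyah and Bott on lens spaces \cite{AB}. The idea that the contribution of $W$ stays bounded in a tower of cyclic covers is due to Casson and Gordon \cite{CG78,CG86}. Equivariant signature defects of translations of torus bundles were computed by Meyer and Sczech \cite{MS} from Hirzebruch's cusp resolution \cite{H}. What we add is the limit formula of Proposition \ref{limitprop} and its use in Section \ref{lattice} to recover the monodromy.

Among related results, Brejevs and Simone \cite{BS} extended the part of \cite{simone} that concerns smooth rational balls bounded by chain link surgeries; we do not address that problem. Lee \cite{lee} determined which double twist knots are smoothly rationally slice, and obtained the topological statement for all but seven twist knots. Lidman and Pinz\'on-Caicedo \cite{LP} classified the Sol manifolds with $|H_1|=16$ up to integral homology cobordism; these are not torus bundles. Theorem \ref{mainthm} can be compared with Lisca's smooth classification of sums of lens spaces \cite{lisca}.

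\subsection{Connection to 3-braids}
The closure $\widehat\beta$ of a braid $\beta$ is an oriented link in $D^2\times S^1$. Two such links are \textit{concordant in the solid torus} if they cobound disjoint, oriented, locally flat annuli in $D^2\times S^1\times[0,1]$, each running from one end to the other. Taking double branched covers gives the following.

\begin{cor}\label{braidcor}
The closures of two 3-braids are concordant in the solid torus if and only if the braids are conjugate.
\end{cor}

\subsection{Organization}
Section \ref{obstructions} collects the facts about covers, signatures and plumbings that we need. In Section \ref{tbundles}, we assume Theorem \ref{pairthm} and deduce the other results above. Section \ref{sums} computes the limit of the cotangent sums, and Section \ref{lattice} proves Theorem \ref{pairthm}. The primes used in the limit are constructed in the Appendix (Section \ref{appendix}).

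\section{Obstructions}\label{obstructions}

From now on, 4-manifolds are topological unless stated otherwise. By \cite[\S8.6]{FQ}, a connected 4-manifold becomes smoothable, relative to its boundary, after connected sum with a suitable closed simply connected 4-manifold. This will let us apply smooth signature formulas. We begin with two standard facts (cf.\ \cite{CG86}).

\begin{lem}\label{coverlem}\hfill
\begin{enumerate}[(a)]
\item Let $W$ be an $R$-homology cobordism from $Y$ to $Y'$ and let $\phi\in H^1(W;\ZZ)$. Then $H_*(W,Y;R[t^{\pm1}])$ is annihilated by some $u\in R[t^{\pm1}]$ with $u(1)=1$. In particular, $H_*(W,Y;\QQ(t))=0$.
\item If $(\widehat X,\widehat Y)\to(X,Y)$ is a regular cover whose deck group $G$ is a finite $p$-group, then $\dim H_i(\widehat X,\widehat Y;\FF_p)\le|G|\dim H_i(X,Y;\FF_p)$. In particular, such a cover of an $\FF_p$-homology cobordism is an $\FF_p$-homology cobordism.
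\end{enumerate}
\end{lem}

\begin{proof}
(a) By the Wang sequence, $t-1$ acts surjectively on the finitely generated module $H_*(W,Y;R[t^{\pm1}])$. Nakayama's lemma provides $u$.

(b) The module $\FF_p[G]$ has a filtration with $|G|$ quotients, each the trivial module $\FF_p$. Apply the associated long exact sequences.
\end{proof}

\subsection{Signature invariants}\label{sigsection}
Let $g\ne1$ be an orientation-preserving diffeomorphism of odd prime order of a closed connected smooth 4-manifold $Z$. The $G$-signature theorem \cite{AS} states that
\begin{equation}\label{gsig}
\Sign(g,Z)=-\sum\cot\tfrac{\alpha}{2}\cot\tfrac{\beta}{2}+\sum (F\cdot F)\csc^2\tfrac{\gamma}{2}.
\end{equation}
The first sum is over isolated fixed points, with rotation angles $\alpha,\beta$. The second is over fixed surfaces $F$, with normal rotation angle $\gamma$. The $g$-signature is also defined for manifolds with boundary. It is additive under equivariant gluing along boundary components, and its absolute value is at most $b_2$.

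Let $p$ be a prime. Casson and Gordon \cite[\S2]{CG78} attach a rational number $\sigma(Y,\chi)$ to a closed 3-manifold $Y$ and a character $\chi:H_1(Y)\to\ZZ/p$; we set $\sigma(Y,0)=0$ and add over components. Suppose that $Y=\partial X$ and that the cover given by $\chi$ extends over $X$, branched along a closed surface $F$, possibly empty, on whose meridians $\chi$ has the value $k$ with $0<k<p$. Then
\begin{equation}\label{cg}
\sigma(Y,\chi)=\sigma(X)-\sigma_\chi(X)-2(F\cdot F)\frac{k(p-k)}{p^2},
\end{equation}
where $\sigma_\chi(X)$ is the signature of the $e^{2\pi i/p}$-eigenspace in the second homology of the cover. When $F$ is empty, this holds for topological $X$, because a simply connected summand does not change $\sigma(X)-\sigma_\chi(X)$.

It follows that $\sigma(Y,\chi)$ is additive under connected sum and vanishes for $S^1\times S^2$. By Lemma \ref{coverlem}(b), if $W$ is an $\FF_p$-homology cobordism from $Y$ to $Y'$, then $\sigma(Y,\chi)=\sigma(Y',\chi)$ for all $\chi\in H^1(W;\ZZ/p)$.

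\subsection{Cyclic plumbings}\label{plumbsection}
Let $L$ be an oriented lattice of rank two, let $\omega$ be the alternating form with value 1 on positive bases, and let $A\in SL(L)$. A \textit{chain of period $r\ge3$} for $(L,A)$ is a sequence $(v_i)_{i\in\ZZ}$ in $L$ with
$$\omega(v_i,v_{i+1})=1\quad\text{and}\quad v_{i+r}=Av_i.$$
Then $v_{i-1}+v_{i+1}=a_iv_i$ for an $r$-periodic sequence of integers $a_i$. Chains always exist, since the matrices $\left[\begin{smallmatrix}0&-1\\1&a\end{smallmatrix}\right]$, $a\in\ZZ$, generate $SL(2,\ZZ)$ as a semigroup.

Put $T_L=(L\otimes\RR)/L$. In $T_L\times\RR\times[0,1]$, collapse the circles of direction $v_i$ over $(i,i+1)\times\{0\}$, and collapse the whole torus over each point of $\ZZ\times\{0\}$. The result is the infinite linear plumbing of spheres $S_i$ with $S_i\cdot S_i=-a_i$ and $S_i\cdot S_{i+1}=1$, with its standard smooth torus action (cf.\ \cite[\S2]{H}). Near $S_i\cap S_{i+1}$ it is modeled on $\CC^2$, where $\alpha v_i+\beta v_{i+1}\in T_L$ acts with rotation angles $2\pi\alpha$ and $2\pi\beta$. We use the orientation of these charts. It differs from the product orientation by a sign that is independent of all choices.

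The map $(y,s,h)\mapsto(Ay,s+r,h)$ permutes the charts and generates a free action. Let $X_N$ be the quotient by its $N$th power. This is a cyclic plumbing with $b_2(X_N)=rN$ and
$$\partial X_N=T_L\times\RR\,/\,(y,s)\sim(A^Ny,s+rN).$$

We can now compute the Casson--Gordon invariants that we need. The torus bundles with $b_1\ge2$ are the positive parabolic ones. They are the circle bundles $\NN_e$ over $T^2$, where $e\in\ZZ$ is the Euler number. If $P=\left[\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right]$, then $\TT_{P^m}\cong\NN_{\pm m}$, with a sign independent of $m$.

\begin{lem}\label{valuelem}
Let $p>3$ be prime.
\begin{enumerate}[(a)]
\item If $\chi:H_1(\NN_e)\to\ZZ/p$ is nonzero and has the value $k$ on the circle fiber, where $0\le k<p$, then $\sigma(\NN_e,\chi)=\sgn(e)-2ek(p-k)/p^2$.
\item Let $M$ be a torus bundle with $H^1(M;\ZZ)=\ZZ\xi$. If $M$ is not elliptic, then $\sigma(M,k\xi)=0$ for all $k$. If $M$ is elliptic, with eigenvalues $e^{\pm2\pi i\theta}$ where $\theta\in\{\frac16,\frac14,\frac13\}$, then $\sigma(M,k\xi)=s_M(k/p)$, where for some sign $\epsilon$
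$$s_M(y)=\begin{cases}0&\text{if }\operatorname{dist}(y,\ZZ)\le\theta,\\ 2\epsilon&\text{if }\operatorname{dist}(y,\ZZ)>\theta.\end{cases}$$
The pair $(\theta,\epsilon)$ determines the conjugacy class of the monodromy.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Apply (\ref{cg}) to the disk bundle, branched along the zero section if $k\neq0$. In either case the cover retracts onto a torus and the deck group acts trivially on its homology, so $\sigma_\chi=0$.

(b) Up to orientation, $M$ is the boundary of a plumbing $X_1$, over which $\xi$ extends. The intersection form twisted by $z=e^{2\pi ik/p}$ is the Hermitian $r\times r$ matrix $Q(z)$ with diagonal entries $-a_i$, entries 1 next to the diagonal, and $z,z^{-1}$ in the two remaining corners. Its kernel consists of the solutions of $y_{i-1}+y_{i+1}=a_iy_i$ with $y_{i+r}=zy_i$. The solutions of this recurrence are $y_i=\ell(v_i)$ with $\ell:L\to\CC$ linear. So the kernel is the $z$-eigenspace of the transpose of $A$. Since $\det Q(z)$ is a constant plus or minus $z+z^{-1}$, we get $\det Q(z)=\pm(\tr A-z-z^{-1})$.

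Thus $\sigma(Q(z))$ is locally constant on the unit circle away from the eigenvalues of $A$, and it jumps by $\pm2$ at a nonreal eigenvalue. Since 1 is not an eigenvalue, $p$ is odd, and $\sigma(Q(\bar z))=\sigma(Q(z))$, the formulas follow from (\ref{cg}). Reversing orientation changes $\epsilon$, so all six pairs $(\theta,\epsilon)$ occur. There are only six elliptic conjugacy classes in $SL(2,\ZZ)$.
\end{proof}

\section{Homology cobordisms between sums of torus bundles}\label{tbundles}

In this section we prove Theorems \ref{circlethm} and \ref{mainthm}, assuming Theorem \ref{pairthm}. We start with the constructions. For $R=\QQ$, the next statement is due to Simone \cite{simone3,simone}.

\begin{prop}\label{boundprop}
Every $\TT_A\in\BB_R$ bounds a smooth $R$-homology circle.
\end{prop}

\begin{proof}
If $\tr A=-2$, then $A$ negates a primitive vector. Hence it extends over the solid torus with that meridian, and acts by $-1$ on its first homology. The mapping torus of the extension has $H_1=\ZZ\oplus\ZZ/2$ and no higher homology.

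If $A=B^2$ with $\det B=-1$ and $\tr B\neq0$, take the mapping torus of $(y,h)\mapsto(By,-h)$ on $T^2\times[-1,1]$. It is orientable with boundary $\TT_A$. By the Wang sequence, it has $H_1=\ZZ\oplus\operatorname{coker}(B-I)$, $H_2=\ZZ/2$ and $H_3=0$. Finally, $|\det(B-I)|=|\tr B|$.
\end{proof}

For the next five results, $Y$ and $Y'$ are as in Theorem \ref{mainthm} and $W$ is a topological $R$-homology cobordism between them. Restriction embeds $H^1(W;\ZZ)$ in $H^1(Y;\ZZ)$, and the index is a unit of $R$.

\begin{lem}\label{countlem}
We have $n=n'$. The summands with $b_1\geq2$ can be matched, $M_i\leftrightarrow M_i'$, so that $b_1(M_i)=b_1(M_i')$ and a class in $H^1(W;\QQ)$ vanishes on $M_i$ if and only if it vanishes on $M_i'$.
\end{lem}

\begin{proof}
Let $0\ne\phi\in H^1(W;\ZZ)$. If $\phi|_{M_i}\neq0$, then $\phi|_{M_i}$ is a multiple of a fibered class, so $H_*(M_i;\QQ(t))=0$. The Mayer--Vietoris sequence gives
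$$\dim H_1(Y;\QQ(t))=n-1+\sum_{i\,:\,\phi|_{M_i}=0}\big(b_1(M_i)-1\big).$$
By Lemma \ref{coverlem}(a), $Y$ and $Y'$ give the same function of $\phi$. Its minimum is $n-1$, so $n=n'$. If $n=1$ we are done. Otherwise, the minimum is exceeded exactly on the union of the subspaces $\{\phi\,|\,\phi|_{M_i}=0\}$ with $b_1(M_i)\ge2$. These are nonzero, have codimension $b_1(M_i)$, and none contains another. So they are determined by their union.
\end{proof}

\subsection{Elliptic and parabolic summands}
The first proof compares signature jumps up to rescaling, as is usual for rational concordance (cf.\ \cite{CK}).

\begin{prop}\label{ellipticprop}
$Y$ and $Y'$ have the same elliptic summands, counted with multiplicity.
\end{prop}

\begin{proof}
For each elliptic $M_i$, let $\ell_i:H^1(W;\RR)\to H^1(M_i;\RR)=\RR$ be restriction. Put $S=\sum s_{M_i}\circ\ell_i$, and define $\ell_j'$ and $S'$ in the same way from $Y'$. Both functions vanish near 0 and are locally constant off a locally finite union of hyperplanes.

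For all large primes $p$, $W$ is an $\FF_p$-homology cobordism. Suppose that $\phi\in H^1(W;\ZZ)$ is nonzero modulo $p$ on every summand of $Y$ and $Y'$. Then each summand $\NN_e$ contributes $\sgn(e)$ to the equation $\sigma(Y,\phi)=\sigma(Y',\phi)$. By Lemma \ref{valuelem}, $S(\phi/p)-S'(\phi/p)$ is therefore a constant independent of $\phi$ and $p$. Such points $\phi/p$ are dense, so the constant is zero and $S=S'$ off the hyperplanes.

The $\ell_i$ are linearly independent, so different terms of $S$ jump across nonparallel families of hyperplanes, and likewise for $S'$. Hence the terms can be matched so that $\ell_j'=\pm q\ell_i$ with $q>0$ and $s_{M_i}(y)=s_{M_j'}(qy)$ for almost all $y$. For any elliptic $M$, the first two positive jumps of $s_M$ occur at points whose sum is 1. So $q=1$, and $M_i\cong M'_j$ by Lemma \ref{valuelem}(b).
\end{proof}

In the next two proofs we use the following description. A connected cyclic cover of $Y$ of prime degree $p$ is the connected sum of $p$ copies of each summand over which it is trivial, the induced covers of the other summands, and copies of $S^1\times S^2$.

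\begin{prop}\label{posparprop}
$Y$ and $Y'$ have the same positive parabolic summands, counted with multiplicity.
\end{prop}

\begin{proof}
Let $M_i=\NN_e$ and $M_i'=\NN_{e'}$ be matched by Lemma \ref{countlem}. We show that $e=e'$. Since $b_1(\NN_e)=3$ only for $e=0$, we may assume $e,e'\neq0$.

For a closed 3-manifold $M$, let $D_p(M)$ be the average of $\sigma(M,\chi)$ over the characters $\chi:H_1(M)\to\ZZ/p$ that vanish on torsion, minus its average over all characters. This number is additive under connected sum, is invariant under $\FF_p$-homology cobordism, and vanishes if $H_1(M)$ has no $p$-torsion. By Lemma \ref{valuelem}(a),
$$D_p(\NN_{ep})=\frac1p\sum_{k=0}^{p-1}\frac{2ek(p-k)}{p}+O(1)=\frac{ep}{3}+O(1)\quad\text{as }p\to\infty.$$

Choose $\phi\in H^1(W;\ZZ)$ that is nonzero on $M_i$ and zero on the other summands of $Y$. By Lemma \ref{countlem}, it is nonzero on $M_i'$ and zero on the other summands of $Y'$ with $b_1\geq2$. For large $p$, the $p$-fold cover of $W$ given by $\phi$ is an $\FF_p$-homology cobordism by Lemma \ref{coverlem}(b). Its ends have the summands $\NN_{ep}$ and $\NN_{e'p}$, respectively. No other summand has $p$-torsion in $H_1$, because if $b_1(\TT_A)=1$, then $\det(A^p-I)\equiv\det(A-I)^p\not\equiv0\pmod p$. Thus $D_p(\NN_{ep})=D_p(\NN_{e'p})$ for all large $p$, and $e=e'$.
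\end{proof}

\begin{prop}\label{negparprop}
If $2\notin R^\times$, then $Y$ and $Y'$ have the same negative parabolic summands, counted with multiplicity.
\end{prop}

\begin{proof}
Suppose that $\TT_{-P^m}$ occurs $k\ge1$ times in $Y$ and $k'$ times in $Y'$. By symmetry it suffices to show that $k\le k'$. By Proposition \ref{posparprop}, $\TT_{P^{2m}}$ occurs the same number of times, say $l$, in $Y$ and in $Y'$.

Since $H^1(W;\ZZ)$ has odd index in $H^1(Y;\ZZ)$, some $\phi\in H^1(W;\ZZ)$ is odd on the $k$ summands $\TT_{-P^m}$ and zero on the other summands of $Y$. By Lemma \ref{countlem}, it vanishes on the summands of $Y'$ with $b_1\ge2$. The double cover of $W$ given by $\phi$ is a rational homology cobordism, by Lemma \ref{coverlem}(b). The cover of $Y$ has $k+2l$ summands $\TT_{P^{2m}}$. If $\tr A\neq2$ and $\TT_{A^2}\cong\TT_{P^{2m}}$, then $A$ is conjugate to $-P^m$. So the cover of $Y'$ has at most $k'+2l$ such summands. Now apply Proposition \ref{posparprop} to the double cover.
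\end{proof}

\subsection{Hyperbolic summands and the proof of Theorem \ref{mainthm}}

\begin{prop}\label{hypprop}
$Y$ and $Y'$ have the same hyperbolic summands outside $\BB_R$, counted with multiplicity.
\end{prop}

\begin{proof}
Choose a primitive class $\phi\in H^1(W;\ZZ)$ that is nonzero on every summand of $Y$ and $Y'$, and whose divisibilities on the hyperbolic summands of $Y$ are distinct and, if $2\notin R^\times$, odd. To find one, take a class in a suitable coset of $2H^1(W;\ZZ)$ that avoids finitely many hyperplanes, and divide it by its divisibility.

Attach 3-handles to $W$ along the connected sum spheres at both ends, and fill each resulting $S^1\times S^2$ with $S^1\times B^3$. We obtain a manifold $V$ with $\pi_1(V)=\pi_1(W)$ whose boundary consists of the torus bundles among the $\overline{M_i}$ and the $M_j'$. With $\QQ(t)$ coefficients, $H_2(Y)\to H_2(W)$ is onto by Lemma \ref{coverlem}(a), and $H_2(W)\to H_2(V)$ is onto because we attached only 3- and 4-handles. The composite factors through the homology of the union of $Y$ and the 3-handles on its connected sum spheres. This union is homotopy equivalent to $\bigvee M_i$, so its second homology with $\QQ(t)$ coefficients vanishes. Hence $H_2(V;\QQ(t))=0$, and Theorem \ref{pairthm} applies to $V$.

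Suppose that a hyperbolic component $\overline{M_i}$ is fixed by the involution. We claim that $M_i\in\BB_R$. Its divisibility $2k$ is even, so $2\in R^\times$. Its monodromy is $B^{\pm2}$ with $\det B=-1$, so it remains to show that $b=\tr B$ is a unit of $R$. Let $\Lambda=\QQ[t^{\pm1}]$ and $0\ne v\in\Gamma$. Then $v$ generates $H_1(M_i;\Lambda)$, and its annihilator is generated by
$$t^{4k}-(b^2+2)t^{2k}+1=(t^{2k}-bt^k-1)(t^{2k}+bt^k-1).$$
Since $\iota B=t^k\iota$ and $B^2-bB-I=0$, the class $(t^{2k}-bt^k-1)v$ dies in $H_1(V;\Lambda)=H_1(W;\Lambda)$. By Mayer--Vietoris, $H_1(M_i;\Lambda)$ injects into $H_1(Y;\Lambda)$. So this class is annihilated by the polynomial $u$ of Lemma \ref{coverlem}(a). Therefore the monic polynomial $t^{2k}+bt^k-1$ divides $u$ in $\Lambda$, and hence in $R[t^{\pm1}]$. Setting $t=1$ gives $b\in R^\times$, as claimed.

Consequently, if $M_i\notin\BB_R$ is hyperbolic, then $\overline{M_i}$ is paired with a different component of the same divisibility. By the choice of $\phi$ this is some $M_j'$, and then $M_i\cong M_j'$. So each hyperbolic bundle outside $\BB_R$ occurs at least as often in $Y'$ as in $Y$. The reverse inequality follows by symmetry.
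\end{proof}

\begin{proof}[Proof of Theorems \ref{circlethm} and \ref{mainthm}]
In an $R$-homology circle, remove a tubular neighborhood of a circle that generates $H_1$ modulo torsion. By excision and duality, what remains is an $R$-homology cobordism between the boundary and $S^1\times S^2$. By Proposition \ref{boundprop}, every member of $\BB_R$ is therefore smoothly $R$-homology cobordant to $S^1\times S^2$. Summing cobordisms along arcs proves (3)$\Rightarrow$(2) in Theorem \ref{mainthm}, and (2)$\Rightarrow$(1) is trivial.

Assume (1). Propositions \ref{ellipticprop}--\ref{hypprop} match the summands outside $\BB_R\cup\{S^1\times S^2\}$. By Lemma \ref{countlem}, $Y$ and $Y'$ have equally many summands left over. This proves (3).

In Theorem \ref{circlethm}, (3)$\Rightarrow$(2) is Proposition \ref{boundprop}, (2)$\Rightarrow$(1) is trivial, and (1)$\Rightarrow$(3) follows from Theorem \ref{mainthm} with $Y'=S^1\times S^2$.
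\end{proof}

\begin{proof}[Proof of Corollary \ref{braidcor}]
Conjugate braids have isotopic closures. Conversely, let $C$ be a concordance from $\widehat\beta$ to $\widehat{\beta'}$. Let $A$ and $A'$ be the images of $\beta$ and $\beta'$ under the standard surjection $B_3\to SL(2,\ZZ)$, whose kernel is generated by the central element $\zeta=(\sigma_1\sigma_2)^6$.

The exterior of $C$ has the homology of each of its ends. Take the double cover branched along $C$ in which the longitude of $D^2\times S^1$ lifts, and fill in its side boundary with a solid torus times an interval. By Lemma \ref{coverlem}(b), we obtain a $\ZZ_{(2)}$-homology cobordism from $\TT_A$ to $\TT_{A'}$. Projection to $S^1$ gives a class $\phi$ that restricts to the two fibration classes.

By Theorem \ref{mainthm}, $\TT_A\cong\TT_{A'}$. For elliptic and parabolic bundles, the oriented manifold determines the conjugacy class of the monodromy in $SL(2,\ZZ)$: use Lemma \ref{valuelem}(b), or the Euler number of $\TT_A$ or $\TT_{A^2}$. For hyperbolic bundles, both divisibilities equal 1, so Theorem \ref{pairthm}(1) shows that $A$ and $A'$ are conjugate in $SL(2,\ZZ)$. In all cases, $\beta'$ is conjugate to $\zeta^k\beta$ for some $k$.

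Twisting the solid torus carries $C$ to a concordance between the closures of $\zeta^{km}\beta$ and $\zeta^{k(m+1)}\beta$, for every $m$. So all of these closures are concordant in $S^3$ and have the same signature \cite{NP}. But the signature of the closure of $\zeta^{km}\beta$ differs by a bounded amount from that of the torus link $T(3,6km)$, which has absolute value $8|km|$. Hence $k=0$.
\end{proof}

\section{Cotangent sums}\label{sums}

Fix a chain $(v_i)$ of period $r$ for $(L,A)$ and an odd prime $p$. For $g$ in $L$ or in $L/pL$, write $g_i=\omega(g,v_i)$, so that
\begin{equation}\label{coords}
g=g_{i+1}v_i-g_iv_{i+1}.
\end{equation}
For $0\ne g\in L/pL$, define
$$\kappa_i^p(g)=\begin{cases}\cot(\pi g_i/p)\cot(\pi g_{i+1}/p)&\text{if }g_i,g_{i+1}\neq0,\\ -a_i\csc^2(\pi g_{i+1}/p)&\text{if }g_i=0,\\ 0&\text{if }g_{i+1}=0.\end{cases}$$
Let $\Omega_p(g)=\{\pm A^kg\,|\,k\in\ZZ\}\subset L/pL$, and set
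$$F_p(L,g)=\sum_{h\in\Omega_p(g)}\ \sum_{i=0}^{r-1}\kappa_i^p(h).$$

\begin{lem}\label{fixedlem}
Suppose that $A^N$ acts trivially on $L/pL$, and let $g\in L/pL$ act on $X_N$ by translation by $g/p\in T_L$. If $g\neq0$, then the fixed points of $g$ in $X_N$ contribute $N F_p(L,g)/|\Omega_p(g)|$ to the right side of \textup{(\ref{gsig})}.
\end{lem}

\begin{proof}
By (\ref{coords}), the rotation angles at $S_i\cap S_{i+1}$ are $2\pi g_{i+1}/p$ and $-2\pi g_i/p$. The sphere $S_i$ is fixed pointwise exactly when $g_i=0$, and then its normal angle is $2\pi g_{i+1}/p$. There are no other fixed points. So the contribution is $\sum_{i=0}^{rN-1}\kappa_i^p(g)$. Now use $\kappa^p_{i+r}(g)=\kappa^p_i(A^{-1}g)$ and $\kappa_i^p(-g)=\kappa_i^p(g)$.
\end{proof}

For the rest of this section, $K\subset\RR$ is a real quadratic field with ring of integers $\OO$, conjugation $x\mapsto x'$, and norm $\Nm(x)=xx'$. We fix a unit $\lambda>1$ of norm 1. Let $L\subset K$ be an oriented lattice of rank two with $\lambda L=L$, and let $A$ be multiplication by $\lambda$. Put
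$$\delta(L)=vw'-v'w\neq0,$$
where $(v,w)$ is any positive basis of $L$. Then $\omega(y,z)=(yz'-y'z)/\delta(L)$, and reversing the orientation of $L$ negates $\delta(L)$.

Let $x\in K^\times$. For all large $p$, we have $L\otimes\ZZ_{(p)}=\OO_{(p)}$, and $x$ is a unit of this ring. So $x$ defines a nonzero element of $\OO/p\OO=L/pL$, whether or not $x\in L$.

Call an increasing sequence of primes \textit{separating} if for each $\beta\in K^\times\setminus\pm\lambda^\ZZ$, only finitely many primes $p$ in the sequence satisfy $\beta\equiv\pm\lambda^k\pmod p$ for some $k$. Separating sequences exist by Lemma \ref{primelem} in the Appendix. We write $\mathbf 1_L$ for the indicator function of $L$.

\begin{prop}\label{limitprop}
For every $x\in K^\times$, we have $|\Omega_p(x)|\le2p$ for all large $p$. As $p\to\infty$ along a separating sequence,
$$\frac{\pi^2}{p^2}F_p(L,x)\longrightarrow\frac{2\,\delta(L)}{\Nm(x)}\,\mathbf 1_L(x).$$
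\end{prop}

\begin{proof}
For fixed $0\ne z\in L$, the numbers $\pi^2p^{-2}\kappa_i^p(z)$ converge to
$$\kappa_i(z)=\begin{cases}1/(z_iz_{i+1})&\text{if }z_i,z_{i+1}\ne0,\\ -a_i/z_{i+1}^2&\text{if }z_i=0,\\ 0&\text{if }z_{i+1}=0.\end{cases}$$
Let $\Omega=L\cap\pm\lambda^\ZZ x$, which is empty if $x\notin L$. We first show that for each $i$,
\begin{equation}\label{termwise}
\frac{\pi^2}{p^2}\sum_{h\in\Omega_p(x)}\kappa_i^p(h)\longrightarrow\sum_{z\in\Omega}\kappa_i(z).
\end{equation}

Identify $L$ with $\ZZ^2$ by the coordinates $(u,w)=(z_i,z_{i+1})$, and represent the elements of $\Omega_p(x)$ by points with $|u|,|w|<p/2$. In this range $|\sin(\pi u/p)|\ge2|u|/p$, so
$$p^{-2}|\kappa_i^p(z)|\le\frac{C}{(1+|u|)(1+|w|)}$$
with $C$ independent of $p$ and $z$. Each $z\in\Omega_p(x)$ satisfies $\Nm(wv_i-uv_{i+1})\equiv\Nm(x)\pmod p$. The coefficients of $u^2$ and $w^2$ in this congruence are $\Nm(v_{i+1})$ and $\Nm(v_i)$, which are units modulo all large $p$. Hence $\Omega_p(x)$ has at most two points in each row and in each column. In particular $|\Omega_p(x)|\le 2p$. By the Cauchy--Schwarz inequality, for every integer $D\geq1$,
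$$\sum_{\substack{z\in\Omega_p(x)\\|u|>D}}\frac1{(1+|u|)(1+|w|)}\le\Big(\sum_{|u|>D}\frac2{(1+|u|)^2}\Big)^{1/2}\Big(\sum_{w\in\ZZ}\frac2{(1+|w|)^2}\Big)^{1/2}=O(D^{-1/2}),$$
uniformly in $p$. The same estimate holds with $u$ and $w$ exchanged. It also holds for $\Omega$, which lies on the conic $\Nm(z)=\Nm(x)$. Thus, on both sides of (\ref{termwise}), the terms outside the box $|u|,|w|\le D$ have absolute sum $O(D^{-1/2})$. Since the sequence is separating, $\Omega_p(x)$ and $\Omega$ have the same points in this box once $p$ is large. Letting $p\to\infty$ and then $D\to\infty$ proves (\ref{termwise}).

If $x\notin L$, we are done. If $x\in L$, then $\kappa_{i+r}(x)=\kappa_i(\lambda^{-1}x)$, so summing (\ref{termwise}) over $0\le i<r$ gives the limit $2\sum_{i\in\ZZ}\kappa_i(x)$. This series telescopes, by an identity familiar from the theory of Eisenstein cocycles (cf.\ \cite{sczech}). Whenever $x_i\neq0$, put
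$$q_i=\frac{v_i}{x\,x_i}=\frac{\delta(L)\,v_i}{x\,(xv_i'-x'v_i)}.$$
If $x_i,x_{i+1}\neq0$, then (\ref{coords}) gives $\kappa_i(x)=q_i-q_{i+1}$. If $x_i=0$, then $x=x_{i+1}v_i$ and $x_{i-1}=-x_{i+1}\ne0$, so
$$q_{i-1}-q_{i+1}=-\frac{v_{i-1}+v_{i+1}}{x\,x_{i+1}}=-\frac{a_i}{x_{i+1}^2}=\kappa_{i-1}(x)+\kappa_i(x).$$
Since $v_{i+r}=\lambda v_i$ and $\lambda'=\lambda^{-1}$, the ratio $|v_i'/v_i|$ tends to 0 as $i\to\infty$ and to $\infty$ as $i\to-\infty$. So $x_i\ne0$ for large $|i|$, and $q_i$ tends to $-\delta(L)/\Nm(x)$ and to $0$, respectively. Therefore $\sum_i\kappa_i(x)=\delta(L)/\Nm(x)$.
\end{proof}

\section{Lattice analysis}\label{lattice}

In this section we prove Theorem \ref{pairthm}. Let $W$ and $\phi$ be as in that theorem.

\subsection{Preliminary lemmas}

\begin{lem}
It suffices to prove Theorem \ref{pairthm} when $H_*(W;\QQ(t))=0$.
\end{lem}

\begin{proof}
Let $\beta_i=\dim H_i(W;\QQ(t))$. Then $\beta_0=\beta_2=\beta_4=0$. Since $\partial W$ is $\QQ(t)$-acyclic, duality gives $\beta_1=\beta_3$. If $\beta_1>0$, perform surgery on a loop in $\ker\phi$ whose lift is not torsion in the $\QQ[t^{\pm1}]$-module $H_1(\tW;\QQ)$. This divides the module by a free submodule of rank one. Hence it lowers $\beta_1$ and $\beta_3$ by one. It raises the Euler characteristic by two, so $\beta_2$ remains zero.

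The torsion submodule of $H_1(\tW;\QQ)$ contains the image of $H_1(\partial\tW;\QQ)$ and injects into the quotient. So the conclusion of the theorem for the new manifold implies the conclusion for $W$. Repeat until $\beta_1=0$.
\end{proof}

We assume from now on that $H_*(W;\QQ(t))=0$, so that $H_*(\tW;\QQ)$ is finite-dimensional. Let $\widetilde M_j$, $j\in J$, be the components of $\partial\tW$. Put $\Gamma_j=H_1(\widetilde M_j;\ZZ)$, and let $\iota_j:\Gamma_j\to H_1(\tW;\QQ)$ be induced by inclusion. In $\widetilde M_j=T^2\times\RR$, orient $\RR$ in the direction in which positive powers of $t$ translate, and orient $T^2$ so that the product has the boundary orientation. This orients each $\Gamma_j$, and $t$ respects these orientations.

Let $\tau=t^c$, where $c$ is twice a common multiple of the divisibilities. Then $\tau$ preserves every $\widetilde M_j$. If $\widetilde M_j$ covers a hyperbolic bundle, then $\tau$ acts on $\Gamma_j$ with eigenvalues $\lambda_j>1$ and $\lambda_j^{-1}$. Fix one of these numbers $\lambda$. Let $\Delta$ be its minimal polynomial, let $K=\QQ(\lambda)$, and put
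$$J_\lambda=\{j\,|\,\lambda_j=\lambda\},\qquad U=\sum_{j\in J_\lambda}\QQ\,\iota_j(\Gamma_j)\subset H_1(\tW;\QQ).$$
Letting $\lambda$ act as $\tau$ makes $U$ a $K$-vector space, and makes $\Gamma_j\otimes\QQ$ a one-dimensional $K$-vector space for each $j\in J_\lambda$.

\begin{lem}\label{halflem}
$\dim_KU=|J_\lambda|/2$.
\end{lem}

\begin{proof}
Use rational coefficients, and denote $\Delta$-primary parts of $\QQ[\tau^{\pm1}]$-modules by a subscript. Since $\tau$ acts trivially on $H_0(\partial\tW)$ and $H_2(\partial\tW)$, there is an exact sequence
$$0\to H_2(\tW)_\Delta\to H_2(\tW,\partial\tW)_\Delta\to\bigoplus_{j\in J_\lambda}\Gamma_j\otimes\QQ\xrightarrow{\ \iota\ } H_1(\tW)_\Delta\to H_1(\tW,\partial\tW)_\Delta\to0.$$
Let $h_i=\dim_\QQ H_i(\tW)_\Delta$. All of the modules are torsion and $\Delta$ is symmetric. So Poincar\'e duality and the universal coefficient theorem over $\QQ[\tau^{\pm1}]$ give $\dim_\QQ H_i(\tW,\partial\tW)_\Delta=h_{3-i}$. Thus the kernel and the image of $\iota$ both have dimension $h_1-h_2$.
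\end{proof}

\subsection{The lattice identity}
Let $f:U\to K$ be $K$-linear, and put $J_f=\{j\in J_\lambda\,|\,f\iota_j\neq0\}$. For $j\in J_f$, the map $f\iota_j$ identifies $\Gamma_j$ with an oriented lattice $L_j\subset K$, and it identifies $\tau$ with multiplication by $\lambda$.

\begin{prop}\label{keyprop}
For every $K$-linear map $f:U\to K$ and every $x\in K^\times$,
$$\sum_{j\in J_f}\delta(L_j)\,\mathbf 1_{L_j}(x)=0.$$
\end{prop}

\begin{proof}
We may assume that $J_f\ne\emptyset$. For each $j\in J_f$, fix a chain of some period $r_j$ for $(L_j,\lambda)$. Extend $f$ to a $\QQ$-linear map $H_1(\tW;\QQ)\to K$ that vanishes on the primary parts other than that of $\Delta$. The extension need not be equivariant, but it satisfies $f\iota_j=0$ for all $j\in J\setminus J_f$.

The $\ZZ[t^{\pm1}]$-module $H_*(\tW;\ZZ)$ is finitely generated and torsion, so it is annihilated by a nonzero polynomial. If $m$ is the product of the two extreme coefficients of this polynomial, then $H_*(\tW;\ZZ[1/m])$ is finitely generated over $\ZZ[1/m]$. Hence every sufficiently large prime $p$ has the following properties:
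\begin{itemize}
\item $H_*(\tW;\FF_p)$ is finite;
\item $f$ maps $H_1(\tW;\ZZ)$ into $\OO_{(p)}$;
\item $L_j\otimes\ZZ_{(p)}=\OO_{(p)}$ for all $j\in J_f$, and $x\in\OO_{(p)}^\times$.
\end{itemize}
Fix such an odd prime $p$, put $G=\OO/p\OO$, and let $\bar f:H_1(\tW;\FF_p)\to G$ be the reduction of $f$.

Write $W_N=\tW/\tau^N$. Choose $N_0\ge1$ so that $\tau^{N_0}$ acts trivially on $H_1(\tW;\FF_p)$. Then $\bar f$ extends to a homomorphism $\psi$ from $\pi_1(W_{N_0})=\pi_1(\tW)\rtimes\ZZ$ to $G$. Also $\lambda^{N_0}=1$ in $G$, because $\bar f\iota_j$ is onto for $j\in J_f$. Let $N$ be a positive multiple of $pN_0$, and let $\widehat W_N\to W_N$ be the $G$-cover given by $\psi$. By Lemma \ref{coverlem}(b) and the Wang sequence,
\begin{equation}\label{bound}
b_2(\widehat W_N)\le p^2\dim H_2(W_N;\FF_p)\le p^2\dim H_*(\tW;\FF_p).
\end{equation}
The right side does not depend on $N$.

Next we close up $\widehat W_N$. The boundary component $\widetilde M_j/\tau^N$ of $W_N$ has fundamental group $\Gamma_j\rtimes\ZZ$, where $\ZZ$ is generated by the zero section. The zero section is a $p$th power in $\pi_1(W_{N_0})$, so $\psi$ vanishes on it.
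\begin{itemize}
\item If $j\notin J_f$, then the cover of this component is trivial. Fill it with $G\times V_j$, where $V_j$ is any smooth 4-manifold with the appropriate boundary.
\item If $j\in J_f$, then the cover is the torus bundle with fiber $(L_j\otimes\RR)/pL_j$, glued by $\lambda^N$, and $G=L_j/pL_j$ acts by translations of the fibers. Division by $p$ identifies it equivariantly with the boundary of the plumbing $X_N$ for $(L_j,\lambda)$, acted on as in Lemma \ref{fixedlem}. Fill it with this plumbing.
\end{itemize}
We obtain a closed 4-manifold $Z$ with a $G$-action that is free outside the plumbings. By the way the $\Gamma_j$ were oriented, the orientation of $Z$ either agrees with that of every plumbing or disagrees with that of every plumbing.

Formula (\ref{gsig}) holds for the action of $x\in G$ on $Z$. Indeed, $W$ becomes smooth after connected sum with a closed simply connected manifold. The resulting extra summands of $Z$ are permuted freely by $G$, so they change neither side of the formula. The set $\Omega_p(x)=\{\pm\lambda^kx\}\subset G$ is the same for all $j$, so Lemma \ref{fixedlem} gives
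$$\Sign(x,Z)=\pm\frac N{|\Omega_p(x)|}\sum_{j\in J_f}F_p(L_j,x).$$
On the other hand, $\Sign(x,G\times V_j)=0$, so additivity gives
$$|\Sign(x,Z)|\le b_2(\widehat W_N)+N\sum_{j\in J_f}r_j.$$
Divide by $N$ and let $N\to\infty$, keeping $p$ fixed. By (\ref{bound}), we obtain
$$\Big|\sum_{j\in J_f}F_p(L_j,x)\Big|\le|\Omega_p(x)|\sum_{j\in J_f}r_j\le2p\sum_{j\in J_f}r_j$$
for every sufficiently large prime $p$. Finally, divide by $p^2$, let $p\to\infty$ along a separating sequence, and apply Proposition \ref{limitprop}.
\end{proof}

\subsection{Proving Theorem \ref{pairthm}}

\begin{lem}\label{pairlem}
For each $j\in J_\lambda$, the map $\iota_j$ is injective, and there is a unique $j^*\in J_\lambda\setminus\{j\}$ with $\iota_{j^*}(\Gamma_{j^*})=\iota_j(\Gamma_j)$. The isomorphism $\iota_{j^*}^{-1}\iota_j$ reverses orientation.
\end{lem}

\begin{proof}
For $j\in J_\lambda$, the subspace $\QQ\,\iota_j(\Gamma_j)$ is either zero or a $K$-line in $U$. Let $\ell_1,\ldots,\ell_m$ be the distinct lines that occur. We claim that each of them occurs for at least two indices.

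Suppose that $\ell_1$ occurs only for the index $j_1$. Choose $K$-linear maps $f_0,f_1:U\to K$ such that $f_0$ vanishes on $\ell_1$ but on no other $\ell_i$, and $f_1$ does not vanish on $\ell_1$. Let $x$ be a primitive element of the lattice $f_1\iota_{j_1}(\Gamma_{j_1})$. Put $f=f_0+qf_1$, where $q$ is a large prime. Then $L_{j_1}=qf_1\iota_{j_1}(\Gamma_{j_1})$ contains $qx$ but not $x$. For every other $j\in J_f$, the map $f_0\iota_j:\Gamma_j\otimes\ZZ_{(q)}\to\OO_{(q)}$ is an isomorphism, and $f\iota_j$ is congruent to it modulo $q$. So $L_j\otimes\ZZ_{(q)}=\OO_{(q)}$, which contains $x$. It follows that $x\in L_j$ if and only if $qx\in L_j$. Subtracting the identities of Proposition \ref{keyprop} at $qx$ and at $x$ gives $\delta(L_{j_1})=0$, a contradiction. This proves the claim.

Thus $2m\le|J_\lambda|$. The lines span $U$, so Lemma \ref{halflem} gives $2m\ge|J_\lambda|$. Therefore no $\iota_j$ is zero, each line occurs for exactly two indices $j,j^*$, and $U$ is the direct sum of the lines. Choose $f$ to be nonzero on one line and zero on the others. Proposition \ref{keyprop} becomes
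$$\delta(L_j)\mathbf 1_{L_j}+\delta(L_{j^*})\mathbf 1_{L_{j^*}}=0\quad\text{on }K^\times.$$
Hence $L_j$ and $L_{j^*}$ are the same lattice with opposite orientations. Since $f$ is injective on the line, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pairthm}]
Applying Lemma \ref{pairlem} to each $\lambda$ gives a fixed-point-free involution $j\mapsto j^*$ on the set of components of $\partial\tW$ that cover hyperbolic bundles. By uniqueness, it commutes with $t$. So it descends to an involution $M\mapsto M^*$. Let $\widetilde M_j$ lie over $M$. The indices $j$ and $j^*$ have the same stabilizer, which is generated by $t^{c(M)}$.

The map $\iota_{j^*}^{-1}\iota_j:\Gamma_j\to\Gamma_{j^*}$ commutes with $t^{c(M)}$ and reverses orientation. It therefore induces a bundle isomorphism $M\to M^*$ that preserves the orientation of the base and reverses that of the fiber. This proves (1).

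If $M^*=M$, then $j^*=t^kj$ for some $0<k<c(M)$. Since $j=j^{**}=t^{2k}j$, we have $c(M)=2k$. Let $B$ be the composite of the orientation-preserving map $t^k:\Gamma_j\to\Gamma_{j^*}$ and the orientation-reversing map $\iota_j^{-1}\iota_{j^*}:\Gamma_{j^*}\to\Gamma_j$. Then $\det B=-1$ and $\iota_jB=t^k\iota_j$. Since $\iota_j$ is injective, $B^2=t^{2k}|_{\Gamma_j}$. This proves (2).
\end{proof}

\section{Appendix}\label{appendix}

We keep the notation $K$ and $\lambda$ of Section \ref{sums}. The following argument combines Kummer theory with Chebotarev's theorem, in a way that is standard for exponential congruences (cf.\ \cite{schinzel}).

\begin{lem}\label{primelem}
Let $\beta_1,\ldots,\beta_m\in K^\times\setminus\pm\lambda^\ZZ$. There are infinitely many primes $p$ such that $\beta_i\not\equiv\pm\lambda^k\pmod p$ for all $i$ and $k$. Consequently, separating sequences exist.
\end{lem}

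\begin{proof}
Let $S$ be a finite set of primes of $K$ outside which all of the $\beta_i$ are units, and let $\Pi$ be the group of positive $S$-units of $K\subset\RR$. It is free abelian of finite rank, so $\Pi/\langle\lambda^2\rangle\cong\ZZ/e\times\ZZ^s$ for some $e\geq1$ and $s\geq0$. Each $\beta_i^2$ is nontrivial in this quotient. Choose a homomorphism $\ZZ^s\to\ZZ$ that is nonzero on those $\ZZ^s$-components of the $\beta_i^2$ that are nonzero, and reduce it modulo a large prime $q\nmid e$. Since $\ZZ/e\times\ZZ/q$ is cyclic, we obtain a character $\theta:\Pi\to\mu_n$, with values in the $n$th roots of unity for $n=eq$, such that
$$\theta(\lambda^2)=1\quad\text{and}\quad\theta(\beta_i^2)\ne1\text{ for all }i.$$

Let $E=K(\mu_{2n})\subset\CC$. Suppose that $\gamma\in\Pi$ is a $2n$th power in $E$. Then its positive real root $y=\gamma^{1/2n}$ lies in $E$. As $E/K$ is abelian, the real field $K(y)$ is Galois over $K$. So every conjugate of $y$ over $K$ is real, and hence equals $\pm y$. Thus $y^2\in K$, so $y^2\in\Pi$ and $\theta(\gamma)=\theta(y^2)^n=1$.

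By Kummer theory, there is therefore an element of the abelian group $\operatorname{Gal}(E(\Pi^{1/2n})/E)$ that multiplies $\gamma^{1/2n}$ by $\theta(\gamma)$ for every $\gamma\in\Pi$. By Chebotarev's theorem, it is the Frobenius element of infinitely many primes $\mathfrak p$ of $E$. Discard those that divide $2n$ or lie over a rational prime below $S$. If $Q$ is the order of the residue field of a remaining $\mathfrak p$, then
$$\gamma^{(Q-1)/2n}\equiv\theta(\gamma)\pmod{\mathfrak p}\quad\text{for all }\gamma\in\Pi.$$
Since $\mu_{2n}$ injects into the residue field, $\theta(\gamma)$ depends only on $\gamma$ modulo $\mathfrak p$. Hence $\beta_i^2\not\equiv\lambda^{2k}\pmod{\mathfrak p}$ for all $i$ and $k$, and the rational prime below $\mathfrak p$ has the required property.

Finally, enumerate $K^\times\setminus\pm\lambda^\ZZ$, and choose primes $p_1<p_2<\cdots$ so that $p_m$ has this property for the first $m$ elements. This sequence is separating.
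\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} M. F. Atiyah and R. Bott, \textit{A Lefschetz fixed point formula for elliptic complexes II}, Ann. of Math. 88 (1968), 451--491.

\bibitem{AS} M. F. Atiyah and I. M. Singer, \textit{The index of elliptic operators III}, Ann. of Math. 87 (1968), 546--604.

\bibitem{BS} V. Brejevs and J. Simone, \textit{On chain link surgeries bounding rational homology balls and $\chi$-slice 3-braid closures}, arXiv:2301.06573.

\bibitem{CG78} A. J. Casson and C. McA. Gordon, \textit{On slice knots in dimension three}, Proc. Sympos. Pure Math. 32, Part 2, Amer. Math. Soc., 1978, 39--53.

\bibitem{CG86} A. J. Casson and C. McA. Gordon, \textit{Cobordism of classical knots}, \`A la recherche de la topologie perdue, Progr. Math. 62, Birkh\"auser, 1986, 181--199.

\bibitem{CK} J. C. Cha and K. H. Ko, \textit{Signatures of links in rational homology spheres}, Topology 41 (2002), 1161--1182.

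\bibitem{FQ} M. H. Freedman and F. Quinn, \textit{Topology of 4-manifolds}, Princeton University Press, 1990.

\bibitem{H} F. Hirzebruch, \textit{Hilbert modular surfaces}, Enseign. Math. 19 (1973), 183--281.

\bibitem{lee} J. Lee, \textit{Rational concordance of double twist knots}, arXiv:2504.07636.

\bibitem{LP} T. Lidman and J. Pinz\'on-Caicedo, \textit{Homology cobordism for some Sol manifolds}, arXiv:2512.19868.

\bibitem{lisca} P. Lisca, \textit{Sums of lens spaces bounding rational balls}, Algebr. Geom. Topol. 7 (2007), 2141--2164.

\bibitem{MS} W. Meyer and R. Sczech, \textit{\"Uber eine topologische und zahlentheoretische Anwendung von Hirzebruchs Spitzenaufl\"osung}, Math. Ann. 240 (1979), 69--96.

\bibitem{NP} M. Nagel and M. Powell, \textit{Concordance invariance of Levine--Tristram signatures of links}, Doc. Math. 22 (2017), 25--43.

\bibitem{schinzel} A. Schinzel, \textit{On power residues and exponential congruences}, Acta Arith. 27 (1975), 397--420.

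\bibitem{sczech} R. Sczech, \textit{Eisenstein cocycles for $GL_2\QQ$ and values of $L$-functions in real quadratic fields}, Comment. Math. Helv. 67 (1992), 363--382.

\bibitem{simone3} J. Simone, \textit{Using rational homology circles to construct rational homology balls}, Topology Appl. 291 (2021), 107626.

\bibitem{simone} J. Simone, \textit{Classification of torus bundles that bound rational homology circles}, Algebr. Geom. Topol. 23 (2023), 2449--2518; arXiv:2006.14986.

\end{thebibliography}

\end{document}
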